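\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathsf D}
\newcommand{\U}{\mathsf U}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}
\title{Strategic Type Spaces:\\ From Finite Automata to Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gossner and Veiel show that a finite automaton generates the interim correlated rationalizability hierarchies of any finite game. We ask how far this finiteness extends. It holds for every monotone elimination rule, including interim independent and partially correlated rationalizability, the cases they leave open. It fails for iterated admissibility: with two players and two states, the hierarchies can simulate any Turing machine. No algorithm decides whether an action survives iterated weak dominance under some finite common-prior information structure, the value of information design cannot be approximated, and no computable number of signals suffices. Without a common prior, the simulation also works on an open set of extensive-form payoffs.
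\end{abstract}

\section{Introduction}

An analyst who knows the payoffs of a game but not the players' information must consider every Harsanyi type space. So must a designer who chooses that information. The universal type space of \citet{MZ} lists all hierarchies of beliefs, but it is far too large to search.

These problems can be tractable because a given game uses only part of a player's information. For Bayes--Nash equilibrium under a common prior, signals can be replaced by recommended actions, and the search becomes a linear program \citep{BM16}. For interim correlated rationalizability (ICR), \citet{GVa} replace a type by its \emph{hierarchy}, the sequence of action sets that it retains in successive rounds of elimination. They call the set of hierarchies the Strategic Type Space (STS), and they prove that a finite automaton generates it.

Is this simplicity due to the finiteness of the game or to the solution concept? Gossner and Veiel leave the question open for interim independent rationalizability (IIR) and interim partially correlated rationalizability (IPCR). It also arises for iterated admissibility, the repeated deletion of weakly dominated actions, which is a standard tool in voting, implementation, and forward induction.

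We first show that a finite automaton exists for every \emph{monotone} rule, meaning that a player keeps more actions when her opponents do. This covers IIR and IPCR with any number of players. For these two concepts, finitely many tags record all the correlation that matters, and the automaton can be computed from the payoffs.

Our main result is that iterated admissibility can perform any computation. There are games with two players, two states, and payoffs in $\{-1,0,1\}$ in which the rounds at which actions disappear record the run of an arbitrary machine. The information required is only a chain of types like that in the email game of \citet{Rub}.

It follows that iterated admissibility has no computable counterpart of Bayes correlated equilibrium. One cannot decide whether an action is played under some information structure. One cannot even distinguish games in which a designer reaches a target with probability close to one from games in which she never reaches it. This is so whether the players' remaining choices are resolved for her or against her.

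The reason is that weak dominance remembers the order of deletions. Suppose that an action gains against one of the opponent's actions, loses against another, and is otherwise tied with an alternative. If both of these opposing actions are eventually deleted, its fate depends on which goes first. A player thus compares two arbitrarily large integers. Passing a deletion back and forth between two types adds to such an integer, and comparison and addition suffice for computation. The main difficulty is to ensure that no other type space produces a false computation.

Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:mono} treats monotone rules. Section~\ref{sec:IA} states the results on iterated admissibility and explains the construction. Section~\ref{sec:dis} describes their limits. The appendix gives the remaining proofs.

\section{Related Literature}\label{sec:lit}

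\paragraph{Rationalizability and Information}
ICR is due to \citet{DFM}. \citet{EP} study IIR, and \citet{Tang} defines IPCR. Our positive result extends Theorem~5.2 of \citet{GVa}, and its proof uses their recursion on finitely many selected rounds. We add a passage from finite to complete hierarchies that needs no continuity, and a reduction of correlation to finitely many tags. The latter is a revelation argument. It differs from the tags of \citet{GVb}, which record convex cells of best-response regions and represent ICR under a common prior.

The actions that are rationalizable for some type are found by a finite belief-free procedure \citep{BS,BM17}. \citet{MOT} characterize adversarial information design in binary-action supermodular games. We show that computable characterizations of this kind are impossible for iterated admissibility across finite information structures.

\paragraph{Admissibility}
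Iterated weak dominance is used by \citet{Moulin}, \citet{KM}, \citet{BPD}, and \citet{AM}, and \citet{BFK} give it epistemic foundations. Its dependence on the order of deletion is well known \citep{MS}, and \citet{CS} study its complexity in a given game or Bayesian game. We always delete all dominated actions at once. The difficulty here comes from letting the information vary.

\paragraph{Nonmonotone Iteration}
\citet{DGK} prove that satisfiability becomes undecidable when modal logic is extended by inflationary fixed points. \citet{MM} prove a similar result for iterated relativization. We take from the former the idea of representing numbers by stages of an iteration. Encoding counters by delays between signals also appears in freezing cellular automata \citep{OT}. These results do not apply directly. Weak dominance supplies a single comparison operation rather than a logic with negation, a common prior makes the relation between types symmetric, and an arbitrary type space need not resemble a line of cells.

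\section{Preliminaries and Notation}\label{sec:prelim}

A finite game has finite sets of players $I$, states $K$, and actions $A_i$, and payoffs $u_i\colon A\times K\to\mathbb R$. Let $\mathcal B_i$ be the set of nonempty subsets of $A_i$, and let $\alpha=\max_i|A_i|$. We write $\N=\{0,1,\ldots\}$ and use the conventions $\sup\varnothing=0$ and $\min\varnothing=\infty$.

A \emph{type space} consists of countable sets $T_i$ and beliefs $\pi_i(t_i)\in\Delta(K\times T_{-i})$. An \emph{information structure} is a distribution on $K\times T$ with $T$ finite and with every type having positive probability. It defines a type space by conditioning.

An elimination procedure gives each type of player $i$ a \emph{hierarchy} $s=(s_m)_{m\in\N}$, a decreasing sequence in $\mathcal B_i$ with $s_0=A_i$. The STS $\mathcal S_i$ of the procedure is the set of hierarchies of all types in all type spaces. For ICR this agrees with \citet{GVa}, who realize every hierarchy in a countable type space. A \emph{finite automaton} is a finite directed graph with an initial vertex and with vertices labeled by elements of $\mathcal B_i$. It \emph{generates} the label sequences of the infinite paths that start at the initial vertex.

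A set is \emph{recursively enumerable} if an algorithm can list its elements. We use two classical results. First, the truth of a sentence built from polynomial inequalities with rational coefficients, logical connectives, and real quantifiers is decidable \citep{Tarski}.

The second concerns \emph{counter machines}. Such a machine has finitely many control states and counters $c_1,\ldots,c_d\in\N$, initially zero. In each control state it increments a counter, decrements a counter, or tests whether a counter is zero. It then moves to a control state determined by the current one and by the outcome of the test, if any. We may assume that it runs forever and decrements only positive counters. Write $q_h$ and $c_j(h)$ for its control state and counters after $h$ steps, and fix a control state $q^*$. Counter machines simulate Turing machines effectively \citep{Minsky}. Thus every recursively enumerable set equals $\{c_1(h):q_h=q^*\}$ for some machine, and it is undecidable whether a machine ever visits $q^*$.

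\section{Finite Representation for Monotone Rules}\label{sec:mono}

Subsection~\ref{sec:rules} defines monotone rules. Subsection~\ref{sec:aut} gives their automaton representation and specializes it to IIR and IPCR.

\subsection{Monotone Rules}\label{sec:rules}

A \emph{labeling} of countable sets $(T_j)_{j\ne i}$ is a family $B$ of maps $B_j\colon T_j\to\mathcal B_j$. A \emph{rule} assigns a set $\Psi_i(\mu,B)\in\mathcal B_i$ to every player $i$, belief $\mu\in\Delta(K\times T_{-i})$, and labeling $B$.

\begin{definition}[Monotone Rule]
A rule is \emph{monotone} if it has the following two properties.
\begin{itemize}
\item[(i)] If $B_j(t_j)\subseteq B'_j(t_j)$ for all $j$ and $t_j$, then $\Psi_i(\mu,B)\subseteq\Psi_i(\mu,B')$.
\item[(ii)] The set $\Psi_i(\mu,B)$ is unchanged when opponents' types are renamed one-to-one or when types of probability zero are added.
\end{itemize}
\end{definition}

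In a type space, put $\Psi_i^0(t_i)=A_i$ and $\Psi_i^{m+1}(t_i)=\Psi_i(\pi_i(t_i),\Psi^m_{-i})$. These sets decrease with $m$ by (i). The rule may distinguish two opponent types with the same label, and it need not be continuous or based on expected utility.\footnote{The proof of Theorem~\ref{thm:mono} is unchanged if the empty set is allowed as a label. It therefore also covers fixed restrictions on first-order conjectures, as in \citet{BS}.}

A \emph{conjecture} is a map $\nu\colon K\times T_{-i}\to\Delta(A_{-i})$. It is \emph{feasible} for $B$ if each $\nu(k,t_{-i})$ is supported in $\prod_{j\ne i}B_j(t_j)$. Under ICR, $\Psi_i(\mu,B)$ is the set of best replies to feasible conjectures. IPCR admits only conjectures that do not depend on $k$. IIR admits only products $\prod_{j\neq i}\nu_j(t_j)$. All three rules are monotone.

\subsection{Automaton Representation}\label{sec:aut}

\begin{lemma}[Completion]\label{lem:closed}
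Under a monotone rule, a sequence belongs to $\mathcal S_i$ if each of its finite prefixes is a prefix of an element of $\mathcal S_i$.
\end{lemma}

\begin{theorem}[Monotone Rules Are Finite-State]\label{thm:mono}
For every finite game and monotone rule, each $\mathcal S_i$ is generated by a finite automaton.
\end{theorem}

Under IIR and IPCR, merging two opponent types with the same hierarchy can destroy a correlation that supports a best reply. \citet[Section~6]{GVa} ask whether finite descriptions of these correlations suffice for a fixed game. They do. Let $\Gamma_j=A_j^{\alpha}$ be the set of \emph{tags} of player $j$. A tag lists one action of $j$ for each action that the player holding the belief wishes to justify.

\begin{theorem}[Finite Descriptions for IIR and IPCR]\label{thm:IIR}
The following statements hold for IIR and for IPCR.
\begin{itemize}
\item[(i)] The belief of any type of player $i$ can be replaced by a belief on $K\times\prod_{j\ne i}(\mathcal S_j\times\Gamma_j)$ without changing her hierarchy or her belief about the state and the opponents' hierarchies. In particular, there is a type space with $T_i=\mathcal S_i\times\Gamma_i$ in which every type $(s,g)$ has hierarchy $s$.
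\item[(ii)] An algorithm computes an automaton generating $\mathcal S_i$ from any finite game with rational payoffs.
\end{itemize}
\end{theorem}

The proofs are in Appendix~\ref{app:mono}.

\section{Universality of Iterated Admissibility}\label{sec:IA}

From now on there are two players. We define the procedure, state the results, and then describe the construction behind them.

\subsection{Iterated Admissibility}

A conjecture is \emph{cautious at round $m$} if the support of each $\nu(k,t_j)$ is exactly the round-$m$ set of $t_j$. A type retains an action at round $m+1$ if the action belongs to its round-$m$ set and is optimal within that set against such a conjecture. We call this the \emph{correlated} procedure, and we use it unless another is named.

There are two other standard versions. The \emph{independent} procedure admits only conjectures that do not depend on $k$. On an information structure, it is iterated weak dominance with each type treated as a separate agent. The \emph{ex ante} procedure applies iterated weak dominance to the strategic form of an information structure, in which a strategy is a map $T_i\to A_i$. There, a cautious conjecture is a mixed strategy with full support on the surviving strategies, and a type retains the actions that surviving strategies assign to it. We use the usual equivalence between being undominated by mixtures and being optimal against a full-support conjecture \citep{Pearce}. An action \emph{survives} for a type if it is retained at every round.

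\subsection{The Strategic Type Space}

For a hierarchy $s$ and a set $C$ of actions, let $e_s(C)=\min\{m:s_m\cap C=\varnothing\}$ be the round at which $C$ disappears.

\begin{definition}[Lag Set]
The \emph{lag set} of $C,C',C''\subseteq A_1$ is
\[
\{e_s(C')-e_s(C):\ s\in\mathcal S_1,\ e_s(C)\le e_s(C')<\infty,\ e_s(C'')<\infty\}.
\]
\end{definition}

It lists the waiting times between two deletions among the types for which a third deletion occurs. Under a monotone rule, every lag set is eventually periodic. Indeed, by Theorem~\ref{thm:mono}, its positive elements are, up to a shift, the lengths of the walks between two sets of vertices in a finite graph.

\begin{theorem}[Universality]\label{thm:univ}
Under iterated admissibility, a set of even numbers is a lag set of some finite game with rational payoffs if and only if it is recursively enumerable. The game can be chosen to have two states and payoffs in $\{-1,0,1\}$, with every lag occurring in an information structure.
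\end{theorem}

In particular, there is one fixed game whose STS is generated by no finite automaton and in which no algorithm decides whether a given lag occurs.

The games in Theorem~\ref{thm:univ} have many payoff ties. The next result needs only the ties that arise when an information set is not reached. These are the ties through which admissibility expresses forward induction.

\begin{theorem}[Universality for Open Sets of Payoffs]\label{thm:tree}
Let $E$ be a recursively enumerable set of multiples of four. There is a finite two-player extensive form with perfect recall, chance moves, and three states, together with a nonempty open set of terminal payoffs, such that $E$ is a lag set of the reduced strategic form for all payoffs in that set.
\end{theorem}

\subsection{Information Design}

The complexity of the STS affects final behavior as well as the timing of deletions.

\begin{theorem}[Undecidability of Information Design]\label{thm:design}
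From a counter machine one can compute a game with two states, payoffs in $\{-1,0,1\}$, and $A_1=A_2$, together with a set $A^*\subseteq A_1$, such that the following hold under each of the three procedures.
\begin{itemize}
\item[(i)] Suppose that the machine visits $q^*$. For every $\varepsilon>0$, there is an information structure with uniform marginal on $K$ in which, with probability at least $1-\varepsilon$, some player's surviving actions all lie in $A^*$.
\item[(ii)] Suppose that an action in $A^*$ survives for some type in an information structure with $n$ types in total. Then $q_h=q^*$ for some $h<n$.
\end{itemize}
\end{theorem}

Consider a designer who chooses an information structure with a given marginal on $K$ and has a payoff in $[0,1]$ that depends on the actions. Her \emph{value} is the supremum of her expected payoff, given some selection of surviving strategies in each structure. The selection may be favorable, adversarial, or restricted to equilibria.

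\begin{corollary}\label{cor:design}
Under each of the three procedures:
\begin{itemize}
\item[(i)] It is undecidable whether a given action survives for some type in some information structure.
\item[(ii)] Whatever the selection, no algorithm approximates the designer's value with error less than $1/2$.
\item[(iii)] No computable function of the game bounds the number of types needed to make an action survive, when this is possible.
\end{itemize}
\end{corollary}

\begin{proof}
An algorithm for (i), applied to each action in $A^*$, would decide whether the machine visits $q^*$. For (ii), pay the designer $1$ if some player chooses an action in $A^*$ and $0$ otherwise. With a uniform marginal, her value is $1$ if the machine visits $q^*$ and $0$ if it does not. A bound in (iii) would bound the time of the first visit to $q^*$, and so would decide whether there is one.
\end{proof}

\subsection{Races}\label{sec:races}

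The basic operation appears in the following payoffs for a row player:
\[
\begin{array}{c|ccc}
 & x & y & z\\ \hline
1 & 1 & -1 & 0\\
0 & 0 & 0 & 0
\end{array}
\]
Suppose that $z$ is never deleted. If $x$ disappears from all the opponent types that she considers possible before $y$ does, she deletes action $1$ in the next round. Otherwise she keeps it forever. We combine many such comparisons.

\begin{definition}[Race Network]
A \emph{race network} consists of a finite set $\mathcal X$ of \emph{registers} and a finite nonempty set $\Lambda$ of \emph{races}. Each race $r$ belongs to one register and is specified by two \emph{tests} $P_r,N_r\subseteq\{\D,\U\}\times\mathcal X$.
\end{definition}

A network runs on a \emph{frame}, which is a countable set of nodes. Each node $t$ either is \emph{silent} or has sets $\D(t)$ and $\U(t)$ of down- and up-neighbors, not both empty. Every race and register has a \emph{time} in $\{1,2,\ldots,\infty\}$ at every node. At silent nodes all times are infinite. At any other node, a test $Q$ has the value
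\[
\langle Q\rangle(t)=\sup\{x(t'):(\delta,x)\in Q,\ t'\in\delta(t)\},
\]
and the times satisfy
\begin{equation}\label{eq:race}
r(t)=\begin{cases}\langle P_r\rangle(t)+1&\text{if }\langle P_r\rangle(t)<\langle N_r\rangle(t),\\ \infty&\text{otherwise,}\end{cases}
\qquad
x(t)=\min\{r(t):r\text{ belongs to }x\}.
\end{equation}
These equations have a unique solution, because the times up to $m$ determine which times equal $m+1$. Silent nodes are needed only for Theorem~\ref{thm:tree}.

\paragraph{The Game of a Network}
Let $K=\{1,2\}$. Put $\delta_i(k)=\D$ if $k=i$ and $\delta_i(k)=\U$ otherwise. An action is a pair $(b,c)$, where $b\in\{0,1\}^\Lambda$ and $c\in\Lambda\times\{+,-\}$. A register is \emph{on} in $b$ if $b_r=1$ for all its races. A pair $(k,b')$ \emph{passes} the test $Q$ for player $i$ if some register $x$ with $(\delta_i(k),x)\in Q$ is on in $b'$. When $i$ plays $(b,c)$ and her opponent plays $(b',c')$, her payoff is
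\begin{equation}\label{eq:payoff}
\begin{cases}
b_r&\text{if }c'=(r,+)\text{ and }(k,b')\text{ passes }P_r,\\
-b_r&\text{if }c'=(r,-)\text{ and }(k,b')\text{ passes }N_r,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

A type space defines a frame with no silent nodes. The nodes are the types, and $t_j\in\delta_i(k)(t_i)$ when $t_i$ gives $(k,t_j)$ positive probability. Let $b^m(t)$ be the vector with $b^m_r(t)=1$ if and only if $m<r(t)$.

\begin{lemma}[Games Simulate Networks]\label{lem:sim}
Under each of the three procedures and at every round $m$:
\begin{itemize}
\item[(i)] For every $c$, each type $t$ retains $(b^m(t),c)$. In the ex ante procedure, the strategy $t\mapsto(b^m(t),c)$ is retained.
\item[(ii)] Every action $(b,c)$ retained by $t$ satisfies $b\le b^m(t)$.
\item[(iii)] If $\langle N_r\rangle(t)<\min\{m,\langle P_r\rangle(t)\}$, every action retained by $t$ has $b_r=1$.
\end{itemize}
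\end{lemma}

Thus the set $C_x$ of actions in which $x$ is on disappears exactly at round $x(t)$.

\paragraph{The Network of a Machine}
The \emph{chain} of length $L\geq1$ is the frame with nodes $0,\ldots,L$ in which $h$ has down-neighbor $h-1$ and up-neighbor $h+1$, when these exist. It is the frame of an information structure. Assign the nodes alternately to the two players, and give positive probability to $L$ \emph{links}: at link $h$, the types are $h-1$ and $h$, and the state is the owner of $h$.

Node $h$ will hold the counters after $h$ steps, each measured from a base time $\xi_0(h)$. Let $J(q)=\{j\}$ if $q$ increments counter $j$, let $J(q)=\{0,\ldots,d\}\setminus\{j\}$ if it decrements counter $j$, and let $J(q)=\varnothing$ if it is a test. Define $\xi_j(0)=1$ and
\[
\xi_j(h+1)=\xi_j(h)+\begin{cases}3&\text{if }j\in J(q_h),\\1&\text{otherwise.}\end{cases}
\]
Then $\xi_j(h)-\xi_0(h)=2c_j(h)$. For example, two increments followed by a decrement give
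\[
\begin{array}{c|cccc}
h&0&1&2&3\\ \hline
c_1(h)&0&1&2&1\\
\xi_0(h)&1&2&3&6\\
\xi_1(h)&1&4&7&8
\end{array}
\]

In any frame, a non-silent node has \emph{height} $0$ if it has no down-neighbors. Otherwise its height is one more than the supremum of their heights. The height is infinite at silent nodes and wherever this recursion gives no finite value. Call a node $t$ \emph{correct} if it has a finite height $h$ and the registers $X_0,\ldots,X_d$ and $(F_q)_q$ satisfy
\[
X_j(t)=\xi_j(h)\ \text{ for all }j,\qquad F_{q_h}(t)\le\xi_0(h),\qquad F_q(t)=\infty\ \text{ for }q\ne q_h .
\]

\begin{lemma}[Networks Simulate Machines]\label{lem:machine}
From a counter machine one can compute a race network with registers $X_j$, $F_q$, and $V$, among others, such that:
\begin{itemize}
\item[(i)] In every frame, every node with $V(t)<\infty$ is correct.
\item[(ii)] In every chain, $V(h)\le3h+2$ for all nodes $h$.
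\end{itemize}
\end{lemma}

Part (i) rules out false computations. Although counters go up and down, every $\xi_j$ increases. A node with several correct down-neighbors therefore reads all its counters from the highest one. The register $V$ checks that these neighbors agree on the control state and that their delayed copies of the counters come from the right height. The proofs for this section are in Appendix~\ref{app:IA}.

\section{Discussion}\label{sec:dis}

\paragraph{Payoff Ties and Common Priors}
In the game \eqref{eq:payoff}, a player can be indifferent between actions that matter to her opponent. Theorem~\ref{thm:tree} does not rely on coincidences among terminal payoffs, but the type spaces that carry out its computations have no common prior. We have not obtained universality with both a common prior and an open set of payoffs. The order-independence theorem of \citet{MS} suggests that this case may be simpler.

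\paragraph{Quotients}
Types with the same hierarchy of beliefs can have different IIR actions \citep{EP}. The tags in Theorem~\ref{thm:IIR} are therefore chosen separately for each belief. The theorem gives a countable type space and a finite automaton for IIR, not a quotient of the universal type space.

\paragraph{Further Questions}
Theorem~\ref{thm:design} concerns finite information structures. We do not know whether survival of an action for some type is decidable when all type spaces are allowed. Our games also have many actions, and the smallest number that permits universality is unknown.

\appendix

\section{Proofs}

\subsection{Monotone Rules}\label{app:mono}

By property (ii) of a monotone rule and induction on the round, a type keeps its hierarchy when we form a countable disjoint union of type spaces. It also keeps its hierarchy when we add a type that no existing type considers possible. We use both operations freely.

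\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Let $\mathcal M_j^n$ be the family of sets in $\mathcal B_j$ that are contained in $s_n$ for some $s\in\mathcal S_j$. These finite families decrease with $n$. Choose $M$ such that $\mathcal M_j^M=\mathcal M_j^{M+1}$ for every $j$.

Let $s$ satisfy the hypothesis. It is decreasing, so it is constant from some round $m$. Take a type space $(T,\pi)$ that contains a type $t^*$ whose hierarchy agrees with $s$ through round $m+M$. We may assume that it also contains, for every $j$ and $C\in\mathcal M_j^M$, a type $t_{j,C}$ with $C\subseteq\Psi_j^{M+1}(t_{j,C})$.

Form a new type space with type sets $T_j\times\{0,\ldots,m\}$. For $\ell\ge1$, type $(t,\ell)$ has the belief $\pi_j(t)$, placed on layer $\ell-1$. Type $(t,0)$ has the belief $\pi_j(t_{j,C})$ with $C=\Psi_j^M(t)$, placed on layer $0$. Write $\hat\Psi^n$ for the new hierarchies. We claim that
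\[
\hat\Psi_j^n(t,\ell)=\Psi_j^n(t)\ \text{ for }n\le\ell,
\qquad
\hat\Psi_j^n(t,\ell)\supseteq\Psi_j^{M+\ell}(t)\ \text{ for all }n .
\]
Both statements hold at $n=0$. For $\ell\ge1$, they pass from $n$ to $n+1$ by the recursion and monotonicity. For $\ell=0$, monotonicity gives
\[
\hat\Psi_j^{n+1}(t,0)\supseteq\Psi_j(\pi_j(t_{j,C}),\Psi^M_{-j})=\Psi_j^{M+1}(t_{j,C})\supseteq\Psi_j^M(t).
\]
Hence the hierarchy of $(t^*,m)$ agrees with $s$ through round $m$. Its later sets lie between $s_{m+M}$ and $s_m$, which are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We follow the recursion of \citet{GVa}. Lemma~\ref{lem:closed} lets us omit their limit coordinate.

\smallskip\noindent\emph{Selected rounds.}
Let $\mathcal R_q$ be the finite set of profiles $R=(R_j)_j$ in which $R_j$ is a nonempty set of decreasing $q$-tuples in $\mathcal B_j$. Define $\Phi_q\colon\mathcal R_q\to\mathcal R_q$ by letting $\Phi_q(R)_i$ consist of all tuples
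\[
\bigl(\Psi_i(\mu,B^1),\ldots,\Psi_i(\mu,B^q)\bigr).
\]
Here the countable sets $T_j$ and the belief $\mu$ are arbitrary, and the labelings satisfy $(B_j^1(t_j),\ldots,B^q_j(t_j))\in R_j$ for all $j\neq i$ and $t_j$. Let $\iota$ insert $A_j$ at the start of every tuple of player $j$.

For $m_1\le\cdots\le m_q$, let $R(m_1,\ldots,m_q)_j=\{(s_{m_1},\ldots,s_{m_q}):s\in\mathcal S_j\}$. Then
\[
R(m_1+1,\ldots,m_q+1)=\Phi_q R(m_1,\ldots,m_q),\qquad
R(0,m_2,\ldots,m_q)=\iota R(m_2,\ldots,m_q).
\]
The second identity and the inclusion $\subseteq$ in the first follow from the definitions. For $\supseteq$, realize the tuple of each $t_j$ in its own copy of a type space. Take the disjoint union, and add a type with belief $\mu$ over the realizing types. Iterating the two identities gives
\begin{equation}\label{eq:gaps}
R(m_1,\ldots,m_q)=\Phi_q^{m_1}\,\iota\,\Phi_{q-1}^{m_2-m_1}\,\iota\cdots\Phi_1^{m_q-m_{q-1}}\,\iota\,R(),
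\end{equation}
where $R()$ is the profile of empty tuples.

\smallskip\noindent\emph{The automaton.}
Write $n\equiv n'$ if $\Phi_q^n=\Phi_q^{n'}$ for all $q\le2\alpha+2$. This relation has finitely many classes and is preserved by adding one. A decreasing word consists of blocks $C_0\supsetneq\cdots\supsetneq C_e$ of lengths $\ell_0,\ldots,\ell_e$. Its \emph{signature} is this list of sets together with the classes of $\ell_0-1,\ldots,\ell_e-1$.

Since hierarchies decrease, the word is a prefix of a hierarchy if and only if some hierarchy agrees with it at the first and last round of every block. The gaps between these rounds are the numbers $\ell_0-1,1,\ell_1-1,\ldots,\ell_e-1$. By \eqref{eq:gaps}, being a prefix therefore depends only on the signature. The signature of a word and an appended set also determine the signature of the longer word.

Take as vertices the signatures of prefixes, each labeled by its last set. Draw an edge when appending a set leads from one vertex to another, and start at the signature of $(A_i)$. This automaton generates the sequences all of whose prefixes are prefixes of hierarchies. By Lemma~\ref{lem:closed}, these sequences form $\mathcal S_i$.
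\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IIR}]
Fix a player $i$, a belief $\mu$, and a decreasing sequence of labelings $(B^m)_m$. All conjectures below are of the kind admitted by the rule in question.

\smallskip\noindent\emph{One conjecture for each action.}
For $a\in A_i$, let $M(a)=\{m:a\in\Psi_i(\mu,B^m)\}$. If $M(a)$ is nonempty, there is a conjecture $\nu^a$ that makes $a$ optimal and is feasible for every $B^m$ with $m\in M(a)$. When $M(a)$ is finite, use a conjecture for its largest element. When it is infinite, take a pointwise limit of conjectures along a subsequence of rounds, which exists because the type sets are countable. The limit is of the required kind and is feasible at every round, and $a$ remains optimal by dominated convergence. If $M(a)$ is empty, choose $\nu^a$ arbitrarily.

\smallskip\noindent\emph{Tags.}
Draw $(k,t_{-i})$ from $\mu$. Independently for each $a$, draw an action profile from $\nu^a(t_{-i})$, and call its components $g_j(a)$. After padding, $g_j$ is an element of $\Gamma_j$. Let $y_j=(B^m_j(t_j))_m$, and let $\mu'$ be the law of $(k,(y_j,g_j)_{j\neq i})$. Define $\hat B^m_j(y_j,g_j)=y_{j,m}$. We claim that
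\begin{equation}\label{eq:tags}
\Psi_i(\mu',\hat B^m)=\Psi_i(\mu,B^m)\qquad\text{for every }m.
\end{equation}

If $m\in M(a)$, let each $(y_j,g_j)$ play $g_j(a)$. This action lies in $y_{j,m}$ almost surely, and we choose any element of $y_{j,m}$ when it does not. The resulting conjecture is a product and induces the same law of $(k,a_{-i})$ as $\nu^a$. This proves $\supseteq$.

Conversely, take a conjecture that is feasible for $\hat B^m$, and average it over the tags given $t_{-i}$. The average is feasible for $B^m$ and does not depend on $k$. It induces the same law of $(k,a_{-i})$, because the tags are independent of $k$ given $t_{-i}$. Under IIR, the tags of different opponents are also conditionally independent, and the law of $g_j$ depends only on $t_j$. The average is then a product. This proves $\subseteq$.

\smallskip\noindent\emph{Conclusion.}
Taking $B^m=\Psi^m_{-i}$ gives the first statement of (i). For the second, give each $(s,g)$ the belief $\mu'$ obtained from some type with hierarchy $s$. By \eqref{eq:tags} and induction on the round, its hierarchy is $s$.

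For (ii), extend $q$ decreasing labelings by repeating the last one. By \eqref{eq:tags}, every element of $\Phi_q(R)_i$ is generated by a belief on the finite set $K\times\prod_{j\ne i}(R_j\times\Gamma_j)$. On this set, expected payoffs are polynomials in the belief and the conjecture. Membership in $\Phi_q(R)_i$ is therefore decidable by Tarski's theorem. We can thus compute the finitely many maps $\Phi_q$, the relation $\equiv$, and the automaton.
\end{proof}

\subsection{Iterated Admissibility}\label{app:IA}

\subsubsection{Preliminaries}

The first claim is standard. A best reply always means one among all actions, or among all strategies in the ex ante procedure. An ex ante best reply is a strategy that is optimal type by type.

\begin{claim}\label{cl:global}
An action or strategy is retained at round $m+1$ if and only if, for each $\ell\le m$, it is a best reply to a conjecture that is cautious at round $\ell$.
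\end{claim}

\begin{proof}
It suffices to show that the round-$m$ set contains a best reply to every conjecture $\nu$ supported on the opponent's round-$m$ sets. This is clear for $m=0$. For $m\geq1$, mix $\nu$ with weight $\varepsilon$ on a conjecture that is cautious at round $m-1$. By induction, the round-$(m-1)$ set contains a best reply to the mixture, and this reply is retained at round $m$. One such reply recurs as $\varepsilon\to0$, and it is a best reply to $\nu$.
\end{proof}

\begin{claim}\label{cl:sign}
Let $p,n\in\N\cup\{\infty\}$, $\ell_0\le m$, and $\ell_0<\max\{p,n\}$. Suppose that, for $\ell_0\le\ell\le m$,
\begin{equation}\label{eq:signs}
g_\ell>0\ \text{ if }\ell<p,\qquad g_\ell<0\ \text{ if }p\le\ell<n,\qquad g_\ell=0\ \text{ otherwise.}
\end{equation}
For any real $g$ and all small $\varepsilon>0$, the sum $\sum_{\ell=\ell_0}^m\varepsilon^{m-\ell}g_\ell+\varepsilon^{m-\ell_0+1}g$ is negative if $p<n$ and $p\le m$, and it is positive otherwise.
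\end{claim}

\begin{proof}
The dominant term has $\ell=\min\{m,\max\{p,n\}-1\}$. This index is at least $p$ exactly when $p<n$ and $p\le m$.
\end{proof}

\subsubsection{Games Simulate Networks}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
The statements hold at round $0$. Assume that they hold through round $m$. A player's payoff does not depend on her own $c$ and is additive in the coordinates of $b$. Call the expected coefficient of $b_r$ the \emph{gain} from $r$. For a given type $t$ and race $r$, write $p=\langle P_r\rangle(t)$ and $n=\langle N_r\rangle(t)$.

Let $\ell\le m$. A register $x$ is on in $b^\ell(t')$ if and only if $\ell<x(t')$. If $\ell<\langle Q\rangle(t)$, the test $Q$ is therefore passed with positive probability when the opponent plays $b^\ell$. If $\ell\ge\langle Q\rangle(t)$, then by (ii) it is passed with probability zero whichever round-$\ell$ actions the opponent uses.

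By (i), a conjecture that is cautious at round $\ell$ gives positive probability to $(b^\ell(t'),c')$ for every $c'$. Under such a conjecture, the gain is negative if $p\le\ell<n$ and positive if $n\le\ell<p$. Apply Claim~\ref{cl:global} with $\ell=p$ in the first case and $\ell=n$ in the second. This gives (ii) and (iii) at round $m+1$.

For (i), let $\nu_\ell$ be the conjecture under which every opponent type $t'$ plays $b^\ell(t')$, with $c'$ drawn independently of the state and the types. Give each $(r,+)$ probability $(1-\eta)/|\Lambda|$ and each $(r,-)$ probability $\eta/|\Lambda|$. For small $\eta>0$, the gains $g_\ell$ under $\nu_\ell$ satisfy \eqref{eq:signs} for all $r$ and $\ell\le m$.

Fix $\ell_0\le m$ and a conjecture $\nu$ that is cautious at round $\ell_0$. The normalization of
\[
\sum_{\ell=\ell_0}^m\varepsilon^{m-\ell}\nu_\ell+\varepsilon^{m-\ell_0+1}\nu
\]
is cautious at round $\ell_0$. If $\ell_0\ge\max\{p,n\}$, the gain from $r$ is zero. Otherwise, by Claim~\ref{cl:sign}, it is negative when $b^{m+1}_r(t)=0$ and positive when $b^{m+1}_r(t)=1$. Thus $(b^{m+1}(t),c)$ is a best reply, and Claim~\ref{cl:global} gives (i).

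The conjectures $\nu_\ell$ do not depend on the state, so the argument applies to the independent procedure. In an information structure there are finitely many types, and the same $\eta$ and $\varepsilon$ work for all of them. This covers the ex ante procedure.
\end{proof}

\subsubsection{Networks Simulate Machines}

We write a race as $(P;N)$ and an entry $(\D,x)$ as $\D x$. Define the tests
\[
[\infty]=\{\D\top,\U\top\},\qquad [c]=\{\D Z_c,\U Z_c\},\qquad \Theta_c=\{\D H_c\}\cup[c].
\]
The network has the following registers and races.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Register & Races & \\ \hline
$\top$ & none & \\
$Z_1$ & $(\varnothing;[\infty])$ & \\
$Z_{c+1}$ & $([c];[\infty])$ & $c=1,2$\\
$H$ & $(\D H;[\infty])$ & \\
$H_c$ & $(\Theta_c;[\infty])$ & $c=1,3$\\
$E_1$ & $(\Theta_1;\U H)$ & \\
$E_2$ & $(\U H;\Theta_3)$ & \\
$x'$ & $(\D x;[\infty])$ & $x\in\{V,X_0,\ldots,X_d\}$\\
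$x''$ & $(\U x';[\infty])$ & $x\in\{V,X_0,\ldots,X_d\}$\\
$X_j$ & $(\D F_q,\D X_j'';[\infty])$ & each $q$ with $j\in J(q)$\\
 & $(\D F_q,\D X_j;[\infty])$ & each $q$ with $j\notin J(q)$\\
$F_{\tilde q}$ & $r_0=(\D\top;[1])$ & if $\tilde q=q_0$\\
 & $(\D F_q;\D\top)$ & each increment or decrement $q\to\tilde q$\\
 & $(\D F_q,\D X_0;\D X_j)$ & each branch $q\to\tilde q$ on $c_j>0$\\
 & $(\D F_q,\D X_j;\D X_0'')$ & each branch $q\to\tilde q$ on $c_j=0$\\
$V$ & $(\D F_q,\D V,\D V'',\D E_1,\D E_2,\D H_3;[\infty])$ & each $q$\\ \hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
Write $h(t)$ for the height of $t$.

\smallskip\noindent\emph{Clocks.}
The register $\top$ always has time $\infty$. At a non-silent node, a race $(P;[\infty])$ therefore has time $\langle P\rangle+1$. Hence $H(t)=h(t)+1$. By induction on $c$, the test $[c]$ has value $c$ or $\infty$. By induction on its value, whenever $\langle\Theta_c\rangle(t)$ is finite it satisfies
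\begin{equation}\label{eq:clock}
\langle\Theta_c\rangle(t)=h(t)+c .
\end{equation}
In a frame without silent nodes, $[c]$ always has value $c$, and induction on the height shows that \eqref{eq:clock} holds at every node.

\smallskip\noindent\emph{Part (i): the initial step.}
We use induction on $V(t)$, over all nodes with $V(t)<\infty$. Such nodes are not silent. If $\D(t)$ is empty, then $h(t)=0$, every $X_j(t)$ equals $1$, and $r_0(t)=1$. Both tests of every other race of the registers $F_q$ have value zero. So $t$ is correct.

Now suppose that $\D(t)$ is nonempty. For some $q$, the registers $F_q,V,V'',E_1,E_2,H_3$ have times below $V(t)$ at every $t'\in\D(t)$. By induction, every such $t'$ is correct, and so $q_{h(t')}=q$.

\smallskip\noindent\emph{Part (i): delayed copies.}
Fix $t'\in\D(t)$, and let $h'=h(t')$. Since $E_1(t')$ and $H_3(t')$ are finite, \eqref{eq:clock} holds at $t'$ for $c=1,3$. Finiteness of $E_1(t')$ and $E_2(t')$ then gives
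\[
h'+1<\langle\U H\rangle(t')<h'+3 .
\]
Thus $\U(t')$ is nonempty and its greatest height is $h'+1$. In particular, none of its nodes is silent.

Let $\Sigma$ be the set of down-neighbors of nodes in $\U(t')$. Its greatest height is $h'$. Every $s\in\Sigma$ has $V(s)<V''(t')<V(t)$ and is therefore correct. Since $\xi_j$ is increasing,
\[
X_j''(t')=2+\sup_{s\in\Sigma}X_j(s)=\xi_j(h')+2 .
\]

\smallskip\noindent\emph{Part (i): one step of the machine.}
The heights in $\D(t)$ are bounded, because $h(t')+4=H_3(t')<V(t)$. Let $h$ be the greatest of them. Then $h(t)=h+1$ and $q_h=q$. At $t$ we have
\[
\langle\D X_j\rangle=\xi_j(h),\qquad\langle\D X''_j\rangle=\xi_j(h)+2,\qquad\langle\D F_q\rangle\le\xi_0(h)\le\xi_j(h),
\]
and $\langle\D F_{\tilde q}\rangle=\infty$ for $\tilde q\ne q$. Among the races of $X_j$, only the one indexed by $q$ has a finite time, and this time is $\xi_j(h+1)$.

Among the races of the registers $F_{\tilde q}$, the race $r_0$ and those from control states other than $q$ have infinite times. If $q$ is an increment or a decrement, its race has time at most $\xi_0(h)+1$. If $q$ tests counter $j$, the race for $c_j>0$ is finite exactly when $\xi_0(h)<\xi_j(h)$. The race for $c_j=0$ is finite exactly when $\xi_j(h)<\xi_0(h)+2$. So only the branch taken by the machine is finite, and its time is $\xi_0(h)+1$. Since $\xi_0(h)+1\le\xi_0(h+1)$, the node $t$ is correct.

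\smallskip\noindent\emph{Part (ii).}
In a chain, node $h$ has height $h$, and $V(0)=1$. Suppose that $h<L$ and $V(h)\le3h+2$. By (i), $F_{q_h}(h)\le\xi_0(h)\le3h+1$. Moreover,
\[
V''(h)=V(h)+2,\qquad E_1(h)=h+2,\qquad E_2(h)=h+3,\qquad H_3(h)=h+4 .
\]
All these times are at most $3h+4$, so $V(h+1)\le3h+5$.
\end{proof}

\subsubsection{Universality and Information Design}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let $E$ be a recursively enumerable set of even numbers. Choose a machine with $E=\{2c_1(h):q_h=q^*\}$, and take the game of its network. Let
\begin{equation}\label{eq:sets}
C=C_{X_0},\qquad C'=C_{X_1},\qquad C''=C_V\cup C_{F_{q^*}}.
\end{equation}
By Lemma~\ref{lem:sim}, $C''$ disappears for a type if and only if both $V$ and $F_{q^*}$ are finite there. By Lemma~\ref{lem:machine}(i), such a type is correct and its height $h$ satisfies $q_h=q^*$. Its lag is $2c_1(h)$. By Lemma~\ref{lem:machine}(ii), every $h$ with $q_h=q^*$ arises in a chain in which player~1 owns node $h$. So the lag set is $E$.

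Conversely, fix a game with rational payoffs, and let $\mathcal S_i^m$ be the set of prefixes $(s_0,\ldots,s_m)$ of hierarchies. A conjecture that is cautious at a round $\ell\le m$ can be averaged given the state and the opponent's prefix in $\mathcal S^m_j$. This preserves both caution and payoffs. A type's prefix through round $m+1$ is therefore determined by its induced belief on the finite set $K\times\mathcal S_j^m$. Every belief on this set is held by some type, obtained by adding a type to a disjoint union of type spaces.

The existence of a belief that generates a given word is a sentence covered by Tarski's theorem. The sets $\mathcal S_i^m$ can thus be computed inductively. Each element of a lag set is witnessed by a finite prefix, so the lag set is recursively enumerable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Add three registers to the network of the machine:
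\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
$W$ & $(\D V,\D F_{q^*};\D\top)$ \ and \ $(\U W;\U\top)$\\
$G$ & $(\U G;[\infty])$ \ and \ $r_1=(\Theta_3;\U H)$\\
$Y$ & $r_2=(\U G;\U W)$
\end{tabular}
\end{center}
The times of the other registers are unchanged. The register $W$ carries news of a visit to $q^*$ downward, and $G$ supplies a deadline for this news. Take the game of the enlarged network, and let
\[
A^*=\{(b,c):b_{r_0}=0,\ b_{r_1}=b_{r_2}=1\}.
\]

\smallskip\noindent\emph{Part (i).}
Suppose that $q_N=q^*$, and consider the chain of length $L=4N+4$. Lemma~\ref{lem:machine} gives $W(N+1)\le3N+3$, and hence $W(1)\le4N+3$. The race $r_1$ has infinite time at every node, so $G(h)=L-h+1$. At node $0$, the values $(\langle P\rangle,\langle N\rangle)$ are therefore
\[
(0,1)\ \text{ for }r_0,\qquad(3,2)\ \text{ for }r_1,\qquad(L,W(1))\ \text{ for }r_2,
\]
with $W(1)<L$. By Lemma~\ref{lem:sim}(ii) and (iii), all surviving actions of node $0$ lie in $A^*$.

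Take two disjoint copies of this chain with the roles of the players exchanged. We may assume that $\varepsilon<1$. Give the first link of each copy probability $(1-\varepsilon)/2$, and divide the rest equally among the other links. Corresponding links have opposite states, so the marginal on $K$ is uniform. With probability $1-\varepsilon$, one player has a type $0$.

\smallskip\noindent\emph{Part (ii): the deadline is finite.}
In an information structure, $t'\in\U(t)$ if and only if $t\in\D(t')$. We show by downward induction on the height that $G(t)<\infty$ whenever $h(t)<\infty$. The induction is valid because there are finitely many types. If $r_1(t)$ is finite, so is $G(t)$. Otherwise, $\langle\U H\rangle(t)\le h(t)+3$. Every up-neighbor then has a finite height, and this height exceeds $h(t)$ because $t$ is one of its down-neighbors. Thus $\langle\U G\rangle(t)$ is finite, and so is $G(t)$.

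\smallskip\noindent\emph{Part (ii): the news must arrive.}
Suppose that an action in $A^*$ survives for $t$. If $\D(t)$ were nonempty, Lemma~\ref{lem:sim}(iii) would force $b_{r_0}=1$. Hence $h(t)=0$ and $\U(t)\ne\varnothing$.

By Lemma~\ref{lem:sim}(ii), $r_1(t)=r_2(t)=\infty$. The first equality shows that all up-neighbors of $t$ have finite height, so $\langle\U G\rangle(t)<\infty$. The second then gives $\langle\U W\rangle(t)<\infty$. Thus $W$ is finite at some node.

Choose a node at which $W$ is smallest. Its time cannot come from the second race of $W$, which requires an up-neighbor with a smaller time. So the node has a down-neighbor at which both $V$ and $F_{q^*}$ are finite. By Lemma~\ref{lem:machine}(i), the height $h$ of this neighbor satisfies $q_h=q^*$. The frame contains nodes of all heights $0,\ldots,h$, so $h<n$.
\end{proof}

\subsubsection{Open Sets of Payoffs}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
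Choose a machine with $E=\{4c_1(h):q_h=q^*\}$, and take its network. We build a tree that runs this network at half speed.

\smallskip\noindent\emph{The tree.}
Let $K=\{0,\D,\U\}$. The players first choose $\In$ or $\Out$ simultaneously. Unless both choose $\In$, the game ends, with payoff $1$ to a player who chose $\In$ and $0$ to a player who chose $\Out$.

After $(\In,\In)$, chance draws $(x,r)$ uniformly from $\mathcal X\times\Lambda$. Player~2 observes only $x$ and chooses $y_x\in\{0,1\}$. Player~1 is \emph{called} if $k=0$, or if $y_x=1$ and $(k,x)\in P_r\cup N_r$. When called, he observes only $r$ and chooses $b_r\in\{0,1\}$. The call is \emph{good} if $k=0$ or $(k,x)\in P_r$.

Let $M=3\cdot2^{|\mathcal X|}|\mathcal X|+1$. After $(\In,\In)$, both players pay $M+2$ and receive the following amounts.
\begin{itemize}
\item Player~1 receives $Mb_r$ after a good call, $-b_r$ after any other call, and $0$ if he is not called.
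\item Player~2 receives $-2|\Lambda|y_x$ if $k=0$, $r$ belongs to $x$, and $b_r=0$. She receives $y_x$ otherwise.
\end{itemize}
The reduced strategies are $\Out$ and the \emph{entry strategies}, which we identify with vectors $b\in\{0,1\}^\Lambda$ for player~1 and $y\in\{0,1\}^{\mathcal X}$ for player~2.

\smallskip\noindent\emph{The open set.}
For any terminal payoffs, all entry strategies tie against $\Out$, and a player's payoff is additive in the coordinates of his or her entry strategy. Call a state together with an entry strategy of the opponent a \emph{pair}. We use only the following further properties.
\begin{itemize}
\item[(a)] In each state, entering is strictly better than $\Out$ against $\Out$ and strictly worse against every entry strategy.
\item[(b)] Against a pair $(k,b)$, the gain from $y_x=1$ is positive if $k\ne0$ or $x$ is on in $b$. Otherwise it is negative.
\item[(c)] Against the uniform distribution on a nonempty set of pairs $(k,y)$, the gain from $b_r=1$ is positive if a good call at $r$ is possible. It is negative if a call at $r$ is possible but a good one is not. It is zero if no call at $r$ is possible.
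\end{itemize}
For (c), note that the gain is proportional to a sum of at most $M-1$ terms, each equal to $M$ or $-1$. The zero in (c) holds for all terminal payoffs. The other conditions are finitely many strict inequalities, so they hold on an open set. Fix payoffs in this set.

\smallskip\noindent\emph{The frame.}
Fix any type space. The nodes of its frame are the types of player~1 and an extra silent node $*$. A type of player~1 is silent if it gives state $0$ positive probability. For a type $t_2$, let $O(t_2)$ consist of the types $t_1$ such that $t_2$ gives $(0,t_1)$ positive probability, together with $*$ if $t_2$ gives positive probability to a state other than $0$. This set is nonempty. For a non-silent $t_1$ and $\delta\in\{\D,\U\}$, let $\delta(t_1)$ be the union of the sets $O(t_2)$ such that $t_1$ gives $(\delta,t_2)$ positive probability.

We prove the following statements by induction on the round $m$.
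\begin{itemize}
\item[(1)] Every type retains $\Out$ and some entry strategy.
\item[(2)] Type $t_2$ retains a vector with $y_x=1$ if and only if $m<2\sup_{t\in O(t_2)}x(t)$.
\item[(3)] The vectors retained by $t_1$ have a largest element. Its coordinate $r$ equals $1$ if and only if $m<2r(t_1)-1$.
\end{itemize}
They hold at $m=0$. Assume that they hold through round $m$.

\smallskip\noindent\emph{Available conjectures.}
A pair $(k,a)$ is \emph{visible} to a type at round $\ell\le m$ if the type gives a positive probability $w(k,a)$ to the event that the state is $k$ and the opponent retains $a$ at round $\ell$. The set of visible pairs is nonempty by (1) and decreases with $\ell$. Every cautious conjecture gives positive probability to exactly the visible pairs.

Conversely, let $\lambda$ have full support on the pairs visible at round $\ell$. In state $k$, let each opponent type that retains $a$ play it with probability $\kappa\lambda(k,a)/w(k,a)$, and put the remaining probability on $\Out$. On events of probability zero, use any distribution with the required support. For small $\kappa>0$, this conjecture is cautious at round $\ell$. By (a), its best replies are the entry strategies that are optimal against $\lambda$. Also by (a), $\Out$ is a best reply to cautious conjectures that are concentrated enough on entry strategies. So $\Out$ is retained at round $m+1$.

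\smallskip\noindent\emph{Player 2.}
By (b), each pair visible at round $m$ has a unique optimal entry strategy. This strategy remains optimal against nearby distributions, which can have full support on the visible pairs of any round $\ell\le m$. By Claim~\ref{cl:global}, it is retained at round $m+1$. If the gain from $y_x=1$ is negative against all pairs visible at round $m$, no vector with $y_x=1$ is retained. By (b) and (3), some visible pair gives a positive gain exactly when $m+1<2\sup_{t\in O(t_2)}x(t)$. This proves (2), and (1) for player~2.

\smallskip\noindent\emph{Player 1.}
Put $p=2\langle P_r\rangle(t_1)$ and $n=2\langle N_r\rangle(t_1)$, with $p=n=\infty$ if $t_1$ is silent. By (1) and (2), the pairs visible at round $\ell\le m$ allow a good call at $r$ exactly when $\ell<p$. They allow some call at $r$ exactly when $\ell<\max\{p,n\}$.

If $p<n$ and $p\le m$, the gain from $b_r=1$ is thus negative under every conjecture that is cautious at round $p$. By Claim~\ref{cl:global}, every vector retained at round $m+1$ has $b_r=0$. The condition on $p$ and $n$ is equivalent to $m+1\ge2r(t_1)-1$.

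Let $b^*$ equal $0$ at these races and $1$ at all others. It remains to show that $b^*$ is retained. Let $\lambda_\ell$ be uniform on the pairs visible at round $\ell$. By (c), the gains against $\lambda_\ell$ satisfy \eqref{eq:signs}. For $\ell_0\le m$, the normalization of $\sum_{\ell=\ell_0}^m\varepsilon^{m-\ell}\lambda_\ell$ has full support on the pairs visible at round $\ell_0$. Against it, the gain from $r$ is zero if $\ell_0\geq\max\{p,n\}$, and otherwise has the sign given by Claim~\ref{cl:sign}. So $b^*$ is an optimal entry strategy for small $\varepsilon$. Claim~\ref{cl:global} gives (3), and (1) for player~1.

\smallskip\noindent\emph{The lag set.}
By (3), the set $C_x$ of entry strategies in which $x$ is on disappears for $t_1$ at round $2x(t_1)-1$. With the sets \eqref{eq:sets}, Lemma~\ref{lem:machine}(i) shows that every lag belongs to $E$.

Conversely, let the types of player~1 be the nodes of a chain. Give player~2 one type $\bar h$ for each node $h$, certain of $(0,h)$. Let type $h$ give positive probability exactly to $(\D,\overline{h-1})$ and $(\U,\overline{h+1})$, when these exist. The resulting frame is the chain together with the isolated node $*$. By Lemma~\ref{lem:machine}(ii), every element of $E$ occurs as a lag.
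\end{proof}

\end{document}
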